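\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Po}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\fn}[1]{\|#1\|_{\F}}

\title[Absolutely continuous spectrum on fractal quantum graphs]{Absolutely continuous spectrum and ballistic transport on Sierpi\'nski-type fractal quantum graphs}
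\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article concerns wave propagation on infinite Sierpi\'nski gaskets. The standard Laplacians on these spaces have spectrum of Lebesgue measure zero, and we show that this depends on their exact symmetry. The Sierpi\'nski quantum graph built from a triangle, blown up at a suitable vertex, has absolutely continuous spectrum if and only if the triangle is not equilateral. In that case wave packets leave the origin at linear speed. We prove the same for the gasket graph whenever the horizontal conductance differs from the other two, and for self-similar Laplacians on the gasket itself with weights arbitrarily close to the standard ones. Finally, we extend the result to Hanoi-type quantum graphs with short joining edges.
\setcounter{tocdepth}{1}
\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

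Quantum graphs with a fractal geometry are a basic model for waves in an irregular medium. They go back to the theory of superconducting networks \cite{Ale83}; see \cite{BK13} for quantum graphs and \cite{Akk13} for physics on fractals. Alonso-Ruiz, Kelleher and Teplyaev \cite{AKT16} constructed energy forms on a large class of fractal quantum graphs, and estimated eigenvalue counting functions and heat kernels on Hanoi-type examples. Such estimates describe diffusion. For waves, the first question is whether an infinite fractal can conduct at all, that is, whether its Laplacian can have absolutely continuous spectrum.

For the standard Laplacians on the Sierpi\'nski gasket the answer is no. Spectral decimation \cite{RT83,FS92} identifies their spectra, up to countable sets, with null sets coming from the Julia set of a quadratic polynomial \cite{Tep98}. Point and singular continuous spectra on related self-similar graphs are studied in \cite{MT03,Qui09,CT16}. Absolutely continuous spectrum occurs on fractafolds \cite{ST12}, but there it comes from a large-scale structure that is not self-similar. Without spectral decimation the renormalization takes place in several variables. Sabot \cite{Sab03} developed this theory, and left the spectral type as a largely open question.

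The closest earlier results are in the physics literature. Schwalm and Moritz \cite{SM05} found a continuum of extended states on a different fractal, Dhar's modified rectangle lattice. For the gasket, Jana, Chakrabarti and Chattopadhyay \cite{JCC10} gave numerical evidence that even a very small anisotropy in the hopping amplitudes creates continuous bands. We prove their prediction in the following form: every such anisotropy creates absolutely continuous spectrum, and the resulting transport is ballistic. To our knowledge this is the first proof of either property for a Laplacian on the infinite gasket. Diffusion behaves quite differently, since it forgets the anisotropy at large scales \cite{BHHW95,KK96}.

The mechanism is as follows. At suitable energies the coupling between the base of a large triangle and its apex is squared at each renormalization step, while the coupling along the base survives. A wave on the base line then sees a medium that is approximated very rapidly by periodic ones. That rapid periodic approximation preserves absolutely continuous spectrum is a familiar idea for limit-periodic operators \cite{AS81}. Here no small parameter is given in advance. We find one near certain band edges, which exist for arbitrarily weak anisotropy and disappear under the full symmetry of the triangle.

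\section{Main Results}\label{s:main}

Fix a triangle with vertices $p_1=0$, $p_2$, $p_3$. We write $o=p_1$ and call the direction of $p_1p_2$ horizontal. Given a subset $K_0$ of the triangle that contains the vertices, put
\[
K_{n+1}=K_n\cup(K_n+2^np_2)\cup(K_n+2^np_3),\qquad K_\infty=\bigcup_nK_n .
\]
The translates of $K_0$ in $K_\infty$ are its \emph{elementary cells}. If $K_0$ consists of the three vertices, the three sides, or the compact gasket, then $K_\infty$ is respectively the one-sided gasket graph, the Sierpi\'nski quantum graph, or the blow-up of the gasket.

Sections~\ref{s:cell} and~\ref{s:gasket} define a class of operators $H\ge0$ on such spaces, with reflecting condition at $o$. Let $\psi=(H+1)^{-1}\delta_o\in L^2$, and let $\|u\|_n$ be the $L^2$ norm of $u$ over the elementary cells of $K_n$. All other cells are at distance at least a constant times $2^n$ from $o$.

\begin{definition}\label{d:cond}
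We say that $H$ \emph{conducts} if both of the following hold.
\begin{itemize}
\item[(a)] There is a compact set $A\subset\R$ of positive Lebesgue measure on which the spectral measure of $\psi$ is purely absolutely continuous, with positive density.
\item[(b)] There are $v_0,c>0$ such that, for all large $T$ and all $n$ with $2^n\le v_0T$,
\begin{equation}\label{e:ball}
\frac2T\int_0^\infty e^{-2s/T}\Big(\|\psi\|^2-\|e^{-isH}\psi\|_n^2\Big)\,ds\ \ge\ c .
\end{equation}
\end{itemize}
\end{definition}

Thus a fixed fraction of the state travels a distance of order $T$ in time $T$. Our first theorem covers all triangles.

\begin{theorem}\label{t:qg}
Label the vertices so that $p_1p_2$ is the strictly longest side if there is one, and a shortest side otherwise. The Kirchhoff Laplacian on the Sierpi\'nski quantum graph conducts if the triangle is not equilateral. If the triangle is equilateral, its spectrum has Lebesgue measure zero.
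\end{theorem}

On the gasket graph, let $w_{xy}=w>0$ on horizontal edges and $w_{xy}=1$ on the other edges. Let $\mu(o)=1/2$ and $\mu(x)=1$ for $x\ne o$.

\begin{theorem}\label{t:graph}
The Laplacian
\[
H_wu(x)=\mu(x)^{-1}\sum_{y\sim x}w_{xy}\big(u(x)-u(y)\big)
\]
on $\ell^2(\mu)$ conducts if and only if $w\ne1$. The same holds for the tight-binding operator $u\mapsto C u(x)-\mu(x)^{-1}\sum_{y\sim x}w_{xy}u(y)$, where $C$ is any large constant.
\end{theorem}

For comparison, the random walk generated by $H_w$ needs time of order $R^{\log5/\log2}$ to travel a distance $R$, for every $w$ \cite{Jon96,BB04}.

We next consider the fractal itself. For each $\kappa>2/3$ there is a regular harmonic structure on the gasket with resistance weights $(r,r,r/\kappa)$, which we write down in Section~\ref{s:fractal}. Take the self-similar measure with weights $(1,1,\kappa)/(2+\kappa)$, and let $H^{(\kappa)}$ be the resulting self-similar Laplacian on the blow-up. For $\kappa=1$ this is the standard Laplacian.

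\begin{theorem}\label{t:fractal}
The operator $H^{(\kappa)}$ conducts for all $\kappa$ outside a closed discrete subset of $(2/3,\infty)$. In particular it conducts for all $\kappa\ne1$ sufficiently close to $1$. For these $\kappa$ the absolutely continuous spectrum accumulates at $0$ and at $\infty$.
\end{theorem}

All three theorems follow from a criterion at a single finite scale, proved in Section~\ref{s:window}. Section~\ref{s:edges} gives two ways of verifying it, and Sections~\ref{s:graphs} and~\ref{s:fractal} apply them. The criterion is stable under perturbation. This leads in Section~\ref{s:hanoi} to the following result, where the junction points are stretched into segments as in the Hanoi attractor.

\begin{theorem}\label{t:hanoi}
Take a non-equilateral triangle, labelled as in Theorem~\ref{t:qg}. Attach an edge of length $\ell_0$ to each vertex, and glue copies of this cell at the free ends in the gasket pattern. For all sufficiently small $\ell_0$, the Kirchhoff Laplacian on the resulting Hanoi-type quantum graph conducts.
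\end{theorem}

The conducting states run along an infinite side of the gasket. We do not claim that $A$ contains an interval, nor do we determine the spectral type outside $A$. For other blow-ups we show only that the spectrum has positive Lebesgue measure; see Remark~\ref{r:blow}.

\section{Abstract cell basics}\label{s:cell}

A \emph{cell} is a compact metric space $K$ with three distinct corners $p_1,p_2,p_3$, a finite Borel measure $\mu$ of full support, and a closed nonnegative symmetric form $(\E,\F)$ on $L^2(K,\mu)$. We require that $\F$ be a dense subspace of $C(K)$ and that the inclusion $\F\to C(K)$ be compact. Finite weighted graphs, compact quantum graphs and compact resistance spaces, including those of \cite{AKT16}, are examples.

We extend $\E$ bilinearly to complex functions and put
\[
\E_z(u,v)=\E(u,v)-z\int uv\,d\mu,\qquad \fn u^2=\E_{-1}(u,\bar u).
\]
Fix $L>0$, and choose real $\chi_i\in\F$ with $\chi_i(p_j)=\delta_{ij}$. Let $C_0\ge1$ be such that
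\begin{equation}\label{e:C0}
|u(p_i)|^2\le C_0\fn u^2,\qquad \fn{\chi_i}^2\le C_0,\qquad
\#\{\text{eigenvalues of }\E\text{ in }[0,L+1]\}\le C_0 ,
\end{equation}
where eigenvalues are counted with multiplicity.

Let $\F^0$ consist of the functions in $\F$ that vanish at the corners. Let $H^0$ be the corresponding Dirichlet operator and $Z$ its spectrum. Its resolvent is taken to be zero on the orthogonal complement of $\F^0$ in $L^2$. For $z\notin Z$ and $\xi\in\C^3$, let $\Po(z)\xi$ be the unique $u\in\F$ with corner values $\xi$ such that $\E_z(u,v)=0$ for all $v\in\F^0$. The symmetric Dirichlet-to-Neumann matrix $\Lambda(z)$ is defined by
\[
\E_z(\Po(z)\xi,v)=\sum_i(\Lambda(z)\xi)_i\,v(p_i),\qquad v\in\F .
\]
We have
\begin{equation}\label{e:res}
\begin{aligned}
\Po(z)&=\Po(-1)+(z+1)(H^0-z)^{-1}\Po(-1),\\
\xi^T\Lambda(z)\xi'&=\xi^T\Lambda(-1)\xi'-(z+1)\int\Po(z)\xi\cdot\Po(-1)\xi'\,d\mu ,
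\end{aligned}
\end{equation}
and
\begin{equation}\label{e:flux}
\im\,\bar\xi^{\,T}\Lambda(z)\xi=-\im z\,\|\Po(z)\xi\|^2 .
\end{equation}
So for real $\xi\neq0$ the function $\xi^T\Lambda\xi$ is meromorphic, real on $\R$, and maps the upper half-plane into the lower one. We call such functions \emph{decreasing}. Their zeros and poles are simple, their derivatives on $\R$ are negative, and their residues are positive.

We name the entries of $\Lambda$ as follows:
\[
\Lambda=\begin{pmatrix}a_1&-h&-t_1\\-h&a_2&-t_2\\-t_1&-t_2&c\end{pmatrix}.
\]
We also put
\begin{equation}\label{e:inv}
\eps=|t_1|+|t_2|,\qquad b=a_1-a_2,\qquad g=a_1a_2-h^2,\qquad \Delta=b^2+4g=(a_1+a_2)^2-4h^2 .
\end{equation}
The number $\eps$ measures the coupling of the base to the apex $p_3$. The inequality $\Delta(\lambda)<0$ says that $\lambda$ lies in a band of the periodic chain of cells with grounded apexes.

\section{Definitions of infinite gaskets}\label{s:gasket}

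Fix a cell $K_0$ and a number $\kappa>0$. The cell $K_{n+1}$ is made of three copies of $K_n$, with the energy and the measure of the third copy both multiplied by $\kappa$. The copies are glued at three points:
\begin{itemize}
\item $q_1$ is corner $3$ of copy $1$ and corner $1$ of copy $3$;
\item $q_2$ is corner $3$ of copy $2$ and corner $2$ of copy $3$;
\item $q_3$ is corner $2$ of copy $1$ and corner $1$ of copy $2$.
\end{itemize}
Corner $i$ of $K_{n+1}$ is corner $i$ of copy $i$. Energies and measures are added. We identify $K_n$ with the first copy, and set $K_\infty=\bigcup_nK_n$ and $o=p_1$.

Each elementary cell carries a weight, which is a power of $\kappa$ and equals $1$ along the base. Let $\F_\infty$ be the space of functions that belong to $\F$ on every elementary cell, agree at the junctions, and have finite total norm $\fn\cdot$. The form is closed on $\F_\infty$, and $H$ is its self-adjoint operator.

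Finitely supported functions are dense in $\F_\infty$. To see this, restrict $u$ to $K_n$ and subtract $u(p_i)\chi_i$ in the corner cells at $p_i$, $i=2,3$. By \eqref{e:C0} the correction is bounded by a constant times the norm of $u$ on these two cells, which tends to zero.

We write $\F_n,Z_n,\Po_n,\Lambda_n,\eps_n,\dots$ for the objects attached to $K_n$. Eliminating the values at $q_1,q_2,q_3$ gives the renormalization map of \cite{Sab03}:
\begin{equation}\label{e:R}
\Lambda_{n+1}=\mathcal R_\kappa(\Lambda_n)=\diag(a_1,a_2,\kappa c)-BJ^{-1}B^T,
\end{equation}
where the entries are those of $\Lambda_n$ and
\[
J=\begin{pmatrix}c+\kappa a_1&-\kappa h&-t_2\\-\kappa h&c+\kappa a_2&-t_1\\-t_2&-t_1&a_1+a_2\end{pmatrix},\qquad
B=\begin{pmatrix}t_1&0&h\\0&t_2&h\\\kappa t_1&\kappa t_2&0\end{pmatrix}.
\]
For $z\notin Z_n\cup Z_{n+1}$, the matrix $J^{-1}$ is the Dirichlet Green function of $K_{n+1}$ at the points $q_i$.

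\begin{lemma}\label{l:apriori}
The set $Z_n$ has at most $C_03^n$ points in $[0,L+1]$. There is $C=C(C_0,\kappa,L)$ such that, if $|z|\le L+1$ and $\dist(z,Z_n)\ge\rho$ with $0<\rho\le1$, then
\[
\|\Po_n(z)\|_{\C^3\to L^2}+\|\Lambda_n(z)\|\le C^{n+1}/\rho .
\]
Moreover, if $q$ is a junction and $u\in\F_n^0$ solves $\E_z(u,v)=v(q)$ for all $v\in\F_n^0$, then $\|u\|_n$ and the values of $u$ at the junctions are at most $C^{n+1}/\rho$.
\end{lemma}

\begin{proof}
The space $\F_n$ embeds in the direct sum of the domains of the $3^n$ elementary cells, and the weight of a cell does not affect its eigenvalues. The count therefore follows from the min-max principle.

All weights lie between $C^{-n}$ and $C^n$. Hence evaluation at a junction has norm at most $C^{n+1}$ on $\F_n$. Comparison with the functions $\chi_i$ in the corner cells gives $\fn{\Po_n(-1)\xi}\le C^{n+1}|\xi|$. Since $(1+\lambda)/|\lambda-z|\le C/\rho$ for $\lambda\in Z_n$, the bounds follow from \eqref{e:res} and the spectral theorem.
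\end{proof}

For $\im z>0$ let $G_z\in\F_\infty$ solve $\E_z(G_z,v)=v(o)$ for all $v\in\F_\infty$. The state $\psi$ of Section~\ref{s:main} is the solution for $z=-1$. Let $\sigma$ be its spectral measure. Then
\begin{equation}\label{e:G}
G_z=\psi+(z+1)(H-z)^{-1}\psi,\qquad
\im G_z(o)=\im z\,\|G_z\|^2=\int\frac{\im z\,(1+\lambda)^2}{|\lambda-z|^2}\,d\sigma(\lambda).
\end{equation}
Put $m(z)=1/G_z(o)$ and $u_z=m(z)G_z$. Thus $u_z(o)=1$ and $\im m(z)<0$.

\begin{lemma}\label{l:limit}
Let $\im z>0$, let $\xi\in\C$, and let $(\zeta_n)$ be a bounded sequence. Then $\Po_n(z)(\xi,\zeta_n,0)\to\xi u_z$ weakly in each $\F_k$. In particular, the entries of $\Lambda_n(z)$ satisfy $a_{1,n}\to m(z)$ and $h_n\to0$.
\end{lemma}

\begin{proof}
We have $|\E_z(u,\bar u)|\ge c(z)\fn u^2$ with a constant independent of $n$. The two corner cells on the base have weight $1$, so comparison with $\xi\chi_1+\zeta_n\chi_2$ shows that the solutions have bounded norm.

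Any weak limit $u$ lies in $\F_\infty$ and has $u(o)=\xi$. It satisfies $\E_z(u,v)=0$ for finitely supported $v$ with $v(o)=0$, and by density for all $v$ with $v(o)=0$. Taking $v=\overline{u-\xi u_z}$ gives $u=\xi u_z$. For the last statement, pair the solutions with data $(1,0,0)$ and $(0,1,0)$ with the function $\chi_1$ in the cell at $o$.
\end{proof}

\section{A single window makes the gasket conduct}\label{s:window}

\begin{definition}
An \emph{$M$-window} at level $n$ is a closed disc $U=\{|z-\lambda_1|\le\eta\}$, with $\lambda_1\in[-L,L]$ and $0<\eta\le1/4$, on which $\Lambda_n$ is analytic and
\begin{equation}\label{e:win}
\eps_n<(2^{-n}\eta)^M\ \text{ on }U,\qquad \Delta_n<-\eta^2\ \text{ on }U\cap\R .
\end{equation}
The window is \emph{clean} if it is disjoint from $Z_0\cup\dots\cup Z_n$.
\end{definition}

\begin{theorem}\label{t:crit}
There is $M=M(C_0,\kappa,L)$ such that, if an $M$-window $U$ exists at some level, then $H$ conducts, with $A\subset U$.
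\end{theorem}

\subsection{Renormalization estimates}

Let $\rho_k=4^{-k}\eta/(16C_0)$ and
\[
A=\big\{\lambda\in\R:\ |\lambda-\lambda_1|\le\eta/2,\ \ \dist(\lambda,Z_k)\ge\rho_k\text{ for all }k\ge0\big\}.
\]
The removed set has measure at most $\sum_k2\rho_kC_03^k=\eta/2$. So $A$ is compact and $|A|\ge\eta/2$. Let
\[
S=\{\lambda+iy:\lambda\in A,\ 0\le y\le\eta/2\}\subset U,\qquad Y_k=2^k/\eta\ge4 .
\]
Every point of $S$ is at distance at least $\rho_k$ from $Z_k$.

Below, $N\ge3$ is an exponent that depends only on $C_0,\kappa,L$. It will be enlarged finitely many times, and we take $M$ to be twice its final value. We write $f=O_k(x)$ if $|f|\le Y_k^Nx$ on $S$. All the quantities bounded in Lemma~\ref{l:apriori}, at levels $k$ and $k+1$, are $O_k(1)$.

\begin{lemma}\label{l:step}
On $S$ we have
\[
\eps_{k+1}=O_k(\eps_k^2),\qquad |b_{k+1}-b_k|+|g_{k+1}-g_k|+|\Delta_{k+1}-\Delta_k|=O_k(\eps_k).
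\]
\end{lemma}

\begin{proof}
We omit the index $k$ and use primes for level $k+1$. Let $W=J^{-1}=O_k(1)$ and $\Sigma=\diag(1,1,-1)$. The matrix $\Sigma J\Sigma-J$ has norm at most $4\eps$, and
\[
W-\Sigma W\Sigma=W(\Sigma J\Sigma-J)\Sigma W\Sigma .
\]
Hence $W_{13}$ and $W_{23}$ are $O_k(\eps)$. By \eqref{e:R},
\[
t_1'=\kappa\,(t_1,0,h)\,W\,(t_1,t_2,0)^T=O_k(\eps^2),
\]
and likewise for $t_2'$.

With $\omega=h^2W_{33}$, the same formula gives $a_i'=a_i-\omega+O_k(\eps)$ and $h'=\omega+O_k(\eps)$. The identity $(JW)_{33}=1$ gives $(a_1+a_2)\omega=h^2+O_k(\eps)$. Therefore $b'=b+O_k(\eps)$ and
\[
g'=(a_1-\omega)(a_2-\omega)-\omega^2+O_k(\eps)=a_1a_2-h^2+O_k(\eps).
\]
The bound for $\Delta$ follows from \eqref{e:inv}.
\end{proof}

If $\eps_k\le Y_k^{-M}$, then $\eps_{k+1}\le Y_k^{N-2M}\le(2Y_k)^{-M}$, because $Y_k\ge4$ and $M\ge2N$. Starting from \eqref{e:win} we obtain
\begin{equation}\label{e:small}
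\eps_k\le Y_k^{-M}\quad\text{on }S,\qquad k\ge n .
\end{equation}
So $b_k$ and $g_k$ converge uniformly on $S$ to continuous functions $b_\infty$ and $g_\infty$, with errors at most $2Y_k^{N-M}$. On $A$ the limits are real, and
\begin{equation}\label{e:disc}
b_\infty^2+4g_\infty\le-\eta^2+2Y_n^{N-M}\le-\eta^2/2 .
\end{equation}

\subsection{Absolutely continuous spectrum}

At every level, $a_1^2-ba_1-g=h^2$. Lemma~\ref{l:limit} therefore gives
\begin{equation}\label{e:quad}
m^2-b_\infty m-g_\infty=0\qquad\text{on }S\cap\{\im z>0\}.
\end{equation}
By \eqref{e:disc}, this quadratic has two non-real conjugate roots at each point of $A$. By compactness there is $y_0>0$ such that on $S_0=S\cap\{\im z\le y_0\}$ exactly one root lies in the lower half-plane. This root is continuous, and it equals $m$ when $\im z>0$. Consequently $m$ extends continuously to $S_0$, and there is $c_0>0$ with
\begin{equation}\label{e:m}
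\im m\le-c_0,\qquad |m|\le c_0^{-1}\qquad\text{on }S_0 .
\end{equation}

By \eqref{e:G}, the Poisson integral of $(1+\lambda)^2d\sigma$ has a finite positive vertical limit at every point of $A$. The singular part of a measure is carried by the points where this limit is infinite, and its density is given almost everywhere by the limit. This proves part (a) of Definition~\ref{d:cond}.

\subsection{Ballistic transport}

In this subsection $C$ may depend on the window, but not on $k$ or $z$. The next lemma says that $u_z$ has only as much mass in $K_k$ as a wave along the base would have.

\begin{lemma}\label{l:mass}
For $z\in S_0$ with $\im z>0$, and $k\ge n$, we have $\|u_z\|_k^2\le C2^k$.
\end{lemma}

\begin{proof}
Write $d_k=Y_k^{N-M}$, which is a summable sequence. With the entries of $\Lambda_k(z)$, put
\[
\zeta_k=\frac h{a_2+m},\qquad V_k=\Po_k(z)(1,\zeta_k,0).
\]
By \eqref{e:flux} and \eqref{e:m}, $|a_2+m|\ge c_0$. We have
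\[
\Lambda_k(1,\zeta_k,0)^T=(m+e_k,\,-m\zeta_k,\,-f_k)^T,\qquad f_k=t_1+t_2\zeta_k,
\]
where, by \eqref{e:quad},
\[
e_k=\frac{g_k+b_km-m^2}{a_2+m}=\frac{(g_k-g_\infty)+(b_k-b_\infty)m}{a_2+m}.
\]
Thus $|e_k|+|f_k|\le Cd_k$. By \eqref{e:flux}, $\im(m+e_k-m|\zeta_k|^2)\le0$. Hence
\begin{equation}\label{e:zeta}
|\zeta_k|^2\le1+Cd_k .
\end{equation}

Define $\widetilde V$ on $K_{k+1}$ to be $V_k$ on the first copy, $\zeta_kV_k$ on the second, and $0$ on the third. It is continuous and has corner values $(1,\zeta_k^2,0)$. For $v\in\F_{k+1}$,
\begin{equation}\label{e:defect}
\E_z(\widetilde V,v)=(m+e_k)v(p_1)-m\zeta_k^2v(p_2)+\zeta_ke_kv(q_3)-f_kv(q_1)-\zeta_kf_kv(q_2).
\end{equation}
Applying Lemma~\ref{l:apriori} to the three sources at the points $q_i$ gives
\[
\big\|\widetilde V-\Po_{k+1}(1,\zeta_k^2,0)\big\|_{k+1}\le Cd_k .
\]
Next take $v=\Po_{k+1}(0,1,0)$ in \eqref{e:defect}. Its values at the points $q_i$ form the vector $J^{-1}B^T(0,1,0)^T=O_k(1)$. The left side of \eqref{e:defect} equals $-h_{k+1}+a_{2,k+1}\zeta_k^2$. We get
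\[
\big|(a_{2,k+1}+m)(\zeta_k^2-\zeta_{k+1})\big|\le Cd_k .
\]
Together these two estimates give $\|V_{k+1}-\widetilde V\|_{k+1}\le Cd_k$. By \eqref{e:zeta},
\[
\|V_{k+1}\|_{k+1}\le\sqrt2\,(1+Cd_k)\|V_k\|_k+Cd_k,\qquad \|V_{k+1}-V_k\|_k\le Cd_k .
\]
The first inequality yields $\|V_k\|_k\le C2^{k/2}$. The second then yields $\|V_j\|_k\le C2^{k/2}$ for all $j\ge k$. Finally, $V_j\to u_z$ weakly on $K_k$ by Lemma~\ref{l:limit}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:crit}]
Consider the seminorm $[u]_k=(\|u\|^2-\|u\|_k^2)^{1/2}$, and let $y=1/T\le y_0$. It suffices to treat $k\ge n$, since $[u]_k$ decreases in $k$. By Plancherel's theorem, the left side of \eqref{e:ball} at level $k$ equals
\begin{equation}\label{e:planch}
\frac y\pi\int_\R\big[(H-\lambda-iy)^{-1}\psi\big]_k^2\,d\lambda .
\end{equation}
Let $z=\lambda+iy$ with $\lambda\in A$. By \eqref{e:G}, \eqref{e:m} and Lemma~\ref{l:mass},
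\[
y\,[G_z]_k^2\ge\im\frac1m-Cy2^k\ge c_0^3/2,
\]
provided that $2^k\le v_0T$ and $v_0$ is small. Also $(H-z)^{-1}\psi=(G_z-\psi)/(z+1)$ and $y\|\psi\|^2\to0$. So the part of \eqref{e:planch} over $A$ is bounded below for large $T$. This proves (b).
\end{proof}

\begin{remark}\label{r:blow}
Another blow-up is obtained by letting each $K_n$, up to a constant weight, be any one of the three copies in $K_{n+1}$. The set $A$ lies in the spectrum for every blow-up.

Indeed, let $\lambda\in A$ and $z=\lambda+iy$ with $y\downarrow0$. Then $\|G_z\|\to\infty$, $G_z(o)$ stays bounded, and $\E_\lambda(G_z,v)=v(o)+iy\int G_zv$. Subtract $G_z(o)\chi_1$, normalize, and approximate by finitely supported functions. This gives functions $f\in\F_n^0$, for suitable $n\ge1$, with $\|f\|=1$ and $|\E_\lambda(f,v)|\le o(1)\fn v$. Move $f$ to a copy of $K_{n+1}$ in the other blow-up. The last inequality persists, because test functions can be cut off in the cells at corners $2$ and $3$ of $K_{n+1}$. Hence $\lambda$ is in the spectrum there as well.
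\end{remark}

\section{Band edges}\label{s:edges}

We say that a real number $\lambda_0$ is a \emph{conducting edge} if, for every $M$, every neighborhood of $\lambda_0$ contains a clean $M$-window. Here we take $L=|\lambda_0|+1$. By Theorem~\ref{t:crit}, the existence of a conducting edge implies that $H$ conducts.

\subsection{Mirror symmetric cells}

Suppose that $a_1=a_2=a$ and $t_1=t_2=t$. This property is preserved by \eqref{e:R}. Put
\[
\alpha=a+h,\qquad\beta=a-h,\qquad\delta=\beta c-2t^2 .
\]
Then $\Delta=4\alpha\beta$, and $\alpha,\beta,c$ are decreasing functions. Let
\[
\gamma=\frac{2\alpha}{\alpha+\beta},\qquad d=c+\kappa\beta-\frac{2t^2}{\alpha+\beta},\qquad
D=(\alpha+\beta)d=\delta+\kappa\beta^2+\alpha(c+\kappa\beta).
\]
For corner values $(1,-1,0)$ on the next level, the junction values are $(x,-x,0)$ with $x=t/(c+\kappa\alpha)$. For corner values $(u,u,v)$ they are $(x,x,(hu+tx)/a)$ with $d\cdot x=\gamma tu+\kappa tv$. Computing the fluxes at the corners gives the first expression in each of the following lines, and the second follows by simplification:
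\begin{equation}\label{e:mirror}
\begin{aligned}
\alpha'&=\frac{\alpha+\beta}2-\frac{t^2}{c+\kappa\alpha}&&=\frac{\delta+\alpha(c+\kappa\alpha+\kappa\beta)}{2(c+\kappa\alpha)},\\
\beta'&=\gamma\beta-\gamma^2t^2/d&&=2\alpha(\delta+\kappa\beta^2)/D,\\
t'&=\kappa\gamma t^2/d&&=2\kappa\alpha t^2/D,\\
c'&=\kappa c-2\kappa^2t^2/d&&=\kappa\big[\delta(c+\kappa\beta)+\alpha(c^2+\kappa\delta)\big]/D .
\end{aligned}
\end{equation}
Using $(\delta+\kappa\beta^2)(c^2+\kappa\delta)-4\kappa t^4=\delta(c+\kappa\beta)^2$, one also finds
\begin{equation}\label{e:delta}
\delta'=2\kappa\alpha\delta(c+\kappa\beta)/D .
\end{equation}

\begin{proposition}\label{p:mirror}
Suppose that, at some level $j$, the matrix $\Lambda_j$ is analytic at $\lambda_0\in\R$ and satisfies there
\[
\alpha=0,\qquad\delta\ne0,\qquad c+\kappa\beta\ne0 .
\]
Then $\lambda_0$ is a conducting edge.
\end{proposition}

The first two conditions say that the kernel of $\Lambda_j(\lambda_0)$ is spanned by $(1,-1,0)$. This cannot happen if the cell has the full symmetry of the triangle and $\kappa=1$.

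\begin{proof}
Let $\nu$ denote the order of vanishing at $\lambda_0$, negative for poles. On decreasing functions it takes only the values $-1,0,1$. We claim that at every level above $j$,
\begin{equation}\label{e:orders}
\nu(\alpha)\le0,\qquad\nu(\beta)=1,\qquad\nu(c)\le0,\qquad\nu(t)-\nu(c)\ge1 .
\end{equation}

For level $j+1$ we use the second expressions in \eqref{e:mirror}. The numerators of $\alpha'$ and $c'$ do not vanish at $\lambda_0$. Hence $\nu(\alpha')\le0$ and $\nu(c')=-\nu(D)\in\{0,-1\}$. Also $\nu(t')\ge1-\nu(D)$. If $D$ vanishes at $\lambda_0$, then so does $\delta+\kappa\beta^2$. Thus $\beta'$ vanishes at $\lambda_0$ in either case.

Now assume \eqref{e:orders} at some level, and use the first expressions in \eqref{e:mirror}. We have $\nu(\alpha+\beta)=\nu(\alpha)$, so $\nu(\gamma)=0$. Since $2\nu(t)>\nu(c)$, we get $\nu(d)=\nu(c)$ and $\nu(t^2/d)\ge1$. Hence
\[
\nu(c')=\nu(c),\qquad \nu(\beta')=1,\qquad \nu(t')-\nu(c')=2\big(\nu(t)-\nu(c)\big).
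\]
The function $c+\kappa\alpha$ is decreasing. If $\nu(c)=0$, it has order at most $1$ while $\nu(t^2)\ge2$. If $\nu(c)=-1$, it has order $-1$, because residues are positive, while $\nu(t^2)\ge0$. In both cases $t^2/(c+\kappa\alpha)$ vanishes at $\lambda_0$, and so $\nu(\alpha')=\nu(\alpha)$. This proves the claim, and shows that $\nu(t)\to\infty$ as the level increases.

Given $M$, fix a level $n>j$ at which $\nu(t)>M$. If $\nu(\alpha)=0$, then $\Delta_n=4\alpha\beta$ has a simple zero at $\lambda_0$. If $\nu(\alpha)=-1$, then $\Delta_n(\lambda_0)<0$, since $\alpha$ has positive residue and $\beta$ has negative derivative. In both cases $\Delta_n(\lambda)\le-c_1|\lambda-\lambda_0|$ on one side of $\lambda_0$, for some $c_1>0$. For all small $\eta$, the disc of radius $\eta$ centered at distance $2\eta$ from $\lambda_0$ on that side is a clean $M$-window.
\end{proof}

\subsection{Cells with a rigid base}

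The second criterion requires no symmetry.

\begin{proposition}\label{p:rigid}
Let $\kappa=1$. Let $f$ be analytic near $\lambda_0\in\R$ and real on $\R$, with at most a simple zero at $\lambda_0$. Suppose that at some level $j$
\[
f(z)\Lambda_j(z)=P-(z-\lambda_0)Q+O(|z-\lambda_0|^2).
\]
Here $P$ is the matrix of the form $(\xi_1-\iota\xi_2)^2$, with $\iota\in\{1,-1\}$, and the form $Q$ is definite on $\ker P$. Then $\lambda_0$ is a conducting edge.
\end{proposition}

\begin{proof}
Let $s=\pm(z-\lambda_0)$, with the sign chosen so that, in terms of $s$, the form $Q$ is positive on $\ker P$. Replacing $f$ by $(1-\Gamma s)f$ replaces $Q$ by $Q+\Gamma P$. Taking $\Gamma$ large, we may assume that $Q$ is positive definite. In this proof $c,C>0$ denote constants independent of $n$.

View $K_{j+n}$, $n\ge1$, as a gasket of $3^n$ copies of $K_j$. Their corners lie in rows numbered $0,\dots,2^n$. Summing $f\Lambda_j$ over the copies gives a matrix on these vertices,
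\[
\mathbf A(s)=\mathbf P-s\mathbf Q(s),\qquad \mathbf Q(s)=\mathbf Q(0)+O(s),\qquad c\le\mathbf Q(0)\le C .
\]
These bounds are uniform in $n$, since each vertex belongs to at most two copies. The matrix $f\Lambda_{j+n}$ is the Schur complement of $\mathbf A(s)$ onto the three outer corners. We use the superscript $\circ$ for restriction to the remaining vertices.

\emph{Coupling to the apex.} The matrix $\mathbf P^\circ$ is a direct sum over the maximal horizontal segments. Up to changes of sign, each summand is the Laplacian of a path with at most $2^n$ edges, with free or fixed ends. Its nonzero eigenvalues are at least $c4^{-n}$. Since $c\le\mathbf Q(0)\le C$, it follows that
\begin{equation}\label{e:pencil}
\big\|(\mathbf P^\circ-s\mathbf Q(0)^\circ)^{-1}\big\|\le C/|s|\qquad\text{for }0<|s|\le c4^{-n}.
\end{equation}
We now use the argument of Combes and Thomas \cite{CT73}. Multiplication by $e^{\theta\row}$ commutes with $\mathbf P^\circ$, and conjugation by it changes $\mathbf Q(s)^\circ$ by $O(\theta)$. For a fixed small $\theta>0$ and for $s$ as in \eqref{e:pencil}, with $c$ small, a Neumann series shows that $\mathbf A(s)^\circ$ is invertible and
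\[
\big\|e^{\theta\row}(\mathbf A(s)^\circ)^{-1}e^{-\theta\row}\big\|\le C/|s| .
\]
The neighbors of the base corners lie in rows $0$ and $1$, and those of the apex lie in row $2^n-1$. Since $|f|\ge c|s|$, we obtain
\begin{equation}\label{e:CT}
\eps_{j+n}\le C|s|^{-2}e^{-\theta2^n}.
\end{equation}

\emph{The band.} Let $\eta=8^{-n}$ with $n$ large, and fix a real $s\in[\eta,3\eta]$. Write $\mathbf Q=\mathbf Q(s)$, so that $c\le\mathbf Q\le C$. For $0<s'\le s$, let $\mathbf S_{s'}$ be the Schur complement of $\mathbf P-s'\mathbf Q$, viewed as a quadratic form. The bound \eqref{e:pencil} holds with $\mathbf Q$ in place of $\mathbf Q(0)$, so $\mathbf S_{s'}$ is well defined.

Let $\xi_\pm=(1,\pm1,0)$. Extend $\xi_+$ and $\xi_-$ to vectors $U_+$ and $U_-$ that vanish off the base and take the values $\iota^i$ and $\iota^i(1-2^{1-n}i)$, respectively, at its $i$th vertex. Then
\[
(\mathbf PU_\pm)^\circ=0,\qquad \mathbf P(U_+)=0,\qquad \mathbf P(U_-)=2^{2-n},\qquad |U_\pm|^2\le C2^n .
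\]
Therefore
\begin{align*}
\mathbf S_{s'}(\xi_\pm)&=\mathbf P(U_\pm)-s'\mathbf Q(U_\pm)-s'^2\big\langle(\mathbf P^\circ-s'\mathbf Q^\circ)^{-1}(\mathbf QU_\pm)^\circ,(\mathbf QU_\pm)^\circ\big\rangle\\
&=\mathbf P(U_\pm)+O(s'2^n).
\end{align*}
In particular $\mathbf S_s(\xi_-)\ge2^{-n}$, and $\mathbf S_{s'}(\xi_+)\to0$ as $s'\to0$. The derivative of $\mathbf S_{s'}(\xi_+)$ in $s'$ is minus the value of $\mathbf Q$ on the solution with data $\xi_+$, so it is at most $-c$. Hence $\mathbf S_s(\xi_+)\le-c\eta$. By \eqref{e:inv}, $f^2\Delta_{j+n}=\mathbf S_s(\xi_+)\mathbf S_s(\xi_-)$. For large $n$ this gives
\[
\Delta_{j+n}\le-c\eta2^{-n}<-\eta^2 .
\]

Together with \eqref{e:CT}, this shows that $\{|s-2\eta|\le\eta\}$ is an $M$-window at level $j+n$ for all large $n$. It avoids $Z_0,\dots,Z_j$ because it lies in a small punctured neighborhood of $\lambda_0$. It avoids $Z_{j+1},\dots,Z_{j+n}$ because $\mathbf A(s)^\circ$ is invertible at each of these levels. So it is clean.
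\end{proof}

\section{Sierpi\'nski graphs and quantum graphs}\label{s:graphs}

In this section $\kappa=1$, and subscripts on $\alpha,\beta,c,t,\delta,D$ indicate the level.

\begin{proof}[Proof of Theorem~\ref{t:graph}]
The cell has three vertices of mass $1/2$. For $H_w$,
\[
a=w+1-z/2,\qquad c=2-z/2,\qquad h=w,\qquad t=1 .
\]
At $\lambda_0=2w+4$ we find
\[
\alpha=w-1,\qquad\beta=-w-1,\qquad c=-w,\qquad\delta=(w-1)(w+2),\qquad D=4w .
\]
Since $D\ne0$ and $c+\alpha=-1$, the matrix $\Lambda_1$ is analytic at $\lambda_0$. By \eqref{e:mirror} and \eqref{e:delta},
\[
\alpha_1=0,\qquad\delta_1=-\frac{(w-1)^2(w+2)(2w+1)}{2w},\qquad c_1+\beta_1=\frac{(w-1)^2(2w+3)}{2w}.
\]
So Proposition~\ref{p:mirror} applies for every $w\ne1$.

For the tight-binding operator, $a=c=(C-z)/2$, $h=w$ and $t=1$. At $\lambda_0=C+2w$ we have $\alpha=0$, $\delta=2(w^2-1)$ and $c+\beta=-3w$. Again Proposition~\ref{p:mirror} applies for $w\ne1$.

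For $w=1$ the two operators differ by a constant. By \cite[Theorem 2]{Tep98}, their spectrum is the union of a countable set and an affine image of the Julia set of $z(4z+5)$. It therefore has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:qg}]
For an equilateral triangle of side $\ell$, a number $\lambda\notin\{(\pi j/\ell)^2:j\ge0\}$ is in the spectrum if and only if $\cos(\ell\sqrt\lambda)$ is in the spectrum of the simple random walk on the gasket graph \cite{Cat97}. So the spectrum has measure zero, by the case $w=1$ above.

In general, write $z=k^2$. An edge of length $\ell$ with end values $\xi,\xi'$ contributes to $\Lambda_0$ the form
\begin{equation}\label{e:edge}
k\big[\cot(k\ell)(\xi^2+\xi'^2)-2\csc(k\ell)\xi\xi'\big]
=\frac k2\Big[\cot\frac{k\ell}2\,(\xi-\xi')^2-\tan\frac{k\ell}2\,(\xi+\xi')^2\Big].
\end{equation}
Let $\ell$ be the length of $p_1p_2$, and $\ell_i$ the length of $p_ip_3$.

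\emph{Case 1: $\ell>\ell_1,\ell_2$.} Take $\lambda_0=(\pi/\ell)^2$ and $f=-(2/k)\cot(k\ell/2)$, which has a simple zero at $\lambda_0$. By \eqref{e:edge}, $f\Lambda_0$ has the expansion in Proposition~\ref{p:rigid} with $\iota=-1$. The form $Q$ is a nonzero multiple of the contribution of the two other sides at $\lambda_0$.

Put $\varphi_i=\pi\ell_i/\ell\in(0,\pi)$. On $\ker P=\{(u,-u,v)\}$ that contribution is $k$ times
\[
(\cot\varphi_1+\cot\varphi_2)(u^2+v^2)-2(\csc\varphi_1-\csc\varphi_2)uv .
\]
The eigenvalues of this form are
\[
\cot\frac{\varphi_2}2-\tan\frac{\varphi_1}2\qquad\text{and}\qquad\cot\frac{\varphi_1}2-\tan\frac{\varphi_2}2 .
\]
The triangle inequality says that $\varphi_1+\varphi_2>\pi$, so both are negative. Hence Proposition~\ref{p:rigid} applies.

\emph{Case 2: $\ell<\ell_1=\ell_2$.} Put $x=\tan(k\ell/2)$ and $\varphi=k\ell_1$. After dividing all entries by $k$, we have
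\[
\alpha=\cot\varphi+1/x,\qquad\beta=\cot\varphi-x,\qquad c=2\cot\varphi,\qquad t^2=1+\cot^2\varphi .
\]
As $k$ increases through $(0,\pi/\ell_1)$, the function $4\cot\varphi-3x+1/x$ decreases from $+\infty$ to $-\infty$. Let $\lambda_0=k^2$ at its zero. There, with $X=x+1/x$,
\begin{gather*}
\alpha=\tfrac34X,\qquad\beta=-\tfrac14X,\qquad\delta=-\tfrac32xX,\qquad D=-\tfrac12X^2,\\
c+\alpha=\tfrac14(9x+1/x),\qquad c+\beta=\tfrac14(5x-3/x).
\end{gather*}
So $\Lambda_1$ is analytic at $\lambda_0$ and $t_1\ne0$. Moreover
\[
\alpha_1=0,\qquad\beta_1=\tfrac3{16}(23x-1/x),\qquad c_1=\tfrac38(7x-1/x),\qquad\delta_1=\tfrac98(5x^2-3).
\]
If $5x^2=3$, then $\cot\varphi=1/(5x)=(1-x^2)/(2x)=\cot(k\ell)$, which forces $\ell_1=\ell$. Therefore $\delta_1\ne0$. If $c_1+\beta_1\ne0$, Proposition~\ref{p:mirror} applies.

It remains to treat $c_1+\beta_1=0$, that is, $37x^2=3$. Then $c_1\ne0$ and $D_1=-2t_1^2\ne0$. By \eqref{e:mirror}, $\Lambda_2$ is analytic at $\lambda_0$, where $\beta_2=t_2=c_2=0$ and $\alpha_2\ne0$. So $\Lambda_2(\lambda_0)$ is a nonzero multiple of $(\xi_1-\xi_2)^2$. The derivative of $\Lambda_2$ at $\lambda_0$ is negative definite, because $\xi^T\Lambda_2\xi$ is decreasing for each real $\xi\neq0$. Hence Proposition~\ref{p:rigid} applies with constant $f$ and $\iota=1$.
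\end{proof}

\section{Self-similar Laplacians on the gasket}\label{s:fractal}

For $\kappa>2/3$, let $x=x(\kappa)$ be the positive root of
\[
\kappa(3\kappa-2)x^2-(2\kappa^2-4\kappa+4)x-\kappa(2+\kappa)=0 .
\]
The left side equals $-4$ at $x=1$, so $x>1$. The root is analytic in $\kappa$, equals $3$ at $\kappa=1$, and tends to infinity as $\kappa\downarrow2/3$. The equation for $x$ says that
\[
r:=\frac{2+\kappa+\kappa x}{4+2\kappa x}=\frac{2\kappa x}{\kappa+(2+\kappa)x}.
\]
The first expression shows that $r<1$, and the second that $r/\kappa<1$.

Let $\Lambda_*$ be the Laplacian of the triangle with conductance $(x-1)/2$ on the base and $1$ on the other two sides. It has $\alpha=x$, $\beta=t=1$ and $c=2$. By \eqref{e:mirror}, $\mathcal R_\kappa(\Lambda_*)=r\Lambda_*$. So $\Lambda_*$ and the weights $(r,r,r/\kappa)$ form a regular harmonic structure.

By \cite[Chapter 3]{Kig01}, this structure defines a self-similar resistance form on the compact gasket. With the self-similar probability measure $\mu$ of weights $(\mu_1,\mu_2,\mu_3)=(1,1,\kappa)/(2+\kappa)$, it is a mirror symmetric cell. Its Green operator preserves positivity, and its nonzero nonnegative harmonic functions are positive away from the corners.

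The construction of Section~\ref{s:gasket} with parameter $\kappa$ is exactly the blow-up of this cell at $p_1$, and its operator is $H^{(\kappa)}$. With $\tau=(2+\kappa)/r$ and $\Phi=r^{-1}\mathcal R_\kappa$, self-similarity gives
\begin{equation}\label{e:poincare}
\Lambda_0(z)=\Phi\big(\Lambda_0(z/\tau)\big),\qquad\Lambda_0(0)=\Lambda_* .
\end{equation}
Let $\lambda_D=\lambda_D(\kappa)$ be the first Dirichlet eigenvalue of the cell.

\begin{lemma}\label{l:analytic}
The matrix $\Lambda_0$ is jointly analytic in $(z,\kappa)$ near each real point with $\kappa>2/3$ and $0\le z<\lambda_D(\kappa)$.
\end{lemma}

\begin{proof}
We use Poincar\'e's construction of solutions to \eqref{e:poincare}. Let $A_i$ be the matrix that takes the corner values of a harmonic function to its corner values on the $i$th first-level copy. The derivative of $\Phi$ at $\Lambda_*$ is $\tau\mathcal T$, where $\mathcal TX=\sum_i\mu_iA_i^TXA_i$.

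Harmonic functions are uniformly continuous. Hence, as quadratic forms,
\[
(\mathcal T^nX)(\xi)\longrightarrow X(1,1,1)\int(\Po_0(0)\xi)^2\,d\mu .
\]
So $1$ is a simple eigenvalue of $\mathcal T$, and the other eigenvalues lie in the open unit disc. The eigenvector $\mathsf G(\xi)=\int(\Po_0(0)\xi)^2d\mu$, normalized by $\mathsf G(1,1,1)=1$, is therefore analytic in $\kappa$. Also $\Lambda_0(z)=\Lambda_*-z\mathsf G+O(z^2)$.

Fix $\kappa_0$. In a suitable norm, $\Phi$ has Lipschitz constant at most $|\tau|^{3/2}$ on a fixed ball around $\Lambda_*$, for all complex $\kappa$ near $\kappa_0$. Put
\[
\Theta_0(z)=\Lambda_*-z\mathsf G,\qquad\Theta_{j+1}(z)=\Phi(\Theta_j(z/\tau)).
\]
We have $\|\Theta_1-\Theta_0\|\le C|z|^2$. By induction, for $z$ in a fixed small disc, the $\Theta_j$ stay in the ball and $\|\Theta_{j+1}-\Theta_j\|\le C|\tau|^{-j/2}|z|^2$. For real $\kappa$ the same induction bounds $\|\Lambda_0-\Theta_j\|$. So $\Lambda_0$ is jointly analytic near $(0,\kappa_0)$.

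For $0\le z<\lambda_D$, apply \eqref{e:poincare} finitely many times. The matrices $J$ that are inverted are positive definite, so analyticity is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fractal}]
Entries without a subscript refer to level $0$. For $0\le z<\lambda_D$ we have
\[
\Po_0(z)=\sum_{j\ge0}z^j(H^0)^{-j}\Po_0(0).
\]
So $\Lambda_*-\Lambda_0(z)$ has nonnegative entries and is positive semidefinite. In particular
\begin{equation}\label{e:mono}
h\ge\frac{x-1}2,\qquad t\ge1,\qquad\beta\le1,\qquad c\le2,\qquad2(t-1)^2\le(1-\beta)(2-c).
\end{equation}
The harmonic function with data $(0,0,1)$ is not orthogonal to a nonnegative Dirichlet ground state. Hence $c\to-\infty$ as $z\uparrow\lambda_D$. Since $\Lambda_0$ has a pole at $\lambda_D$, Lemma~\ref{l:analytic} also shows that the condition $z<\lambda_D(\kappa)$ is open in $(z,\kappa)$.

The decreasing function $c+\kappa\alpha$ is positive at $0$, so it has a unique zero $z_*\in(0,\lambda_D)$. On $[0,z_*)$ the function $\alpha_1$ is analytic and decreases from a positive value to $-\infty$, by \eqref{e:mirror}. Let $\lambda_0(\kappa)$ be its zero. This zero is simple, so it is real analytic in $\kappa$ by Lemma~\ref{l:analytic}.

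At $z=\lambda_0(\kappa)$, consider the five quantities
\begin{equation}\label{e:five}
\alpha,\qquad\delta,\qquad D,\qquad D\,(c_1+\kappa\beta_1),\qquad c+\kappa\beta .
\end{equation}
They are polynomials in $\kappa$ and the entries of $\Lambda_0$, so they are real analytic on $(2/3,\infty)$. We show that none of them vanishes identically.

For $\kappa=1$ we have $h=t$ and $c=a$. Then $\alpha_1=(a+t)(2a-t)/(2a+t)$, and so $2a=t$ at $\lambda_0$. There
\[
\alpha=\tfrac32t,\qquad\delta=-\tfrac94t^2,\qquad D=-2t^2,\qquad c_1+\beta_1=\tfrac92t .
\]
This deals with the first four quantities.

Suppose that $c+\kappa\beta=0$ at $\lambda_0(\kappa)$ for some $\kappa\in(2/3,1)$. Then $\alpha_1=0$ reads $\delta+\kappa\alpha^2=0$, that is,
\[
2\kappa ah=t^2 .
\]
By \eqref{e:mono}, $\beta=-c/\kappa\ge-3$ and $c=-\kappa\beta\ge-1$. Hence $t\le1+\sqrt6$ and $a=h+\beta\ge h-3$. But $h\ge(x-1)/2$ tends to infinity as $\kappa\downarrow2/3$. So the displayed equality is impossible for $\kappa$ near $2/3$.

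Thus all the quantities in \eqref{e:five} are nonzero outside a closed discrete set of values of $\kappa$. For such $\kappa$, the matrix $\Lambda_1$ is analytic at $\lambda_0$, with $\alpha_1=0$ and $c_1+\kappa\beta_1\ne0$. By \eqref{e:delta}, $\delta_1\ne0$. Proposition~\ref{p:mirror} shows that $H^{(\kappa)}$ conducts.

Finally, dilation by $2$ about $o$ makes $H^{(\kappa)}$ unitarily equivalent to $\tau H^{(\kappa)}$. So the absolutely continuous spectrum contains a set of positive measure in each of the sets $\tau^jA$, $j\in\mathbb Z$.
\end{proof}

\section{Hanoi-type quantum graphs}\label{s:hanoi}

The exponent in Theorem~\ref{t:crit} depends on the cell only through $C_0$. This gives the following stability property.

\begin{proposition}\label{p:stable}
Suppose that a cell has a conducting edge $\lambda_0$. Consider a sequence of cells that satisfy \eqref{e:C0} with a common constant, for $L=|\lambda_0|+1$. Suppose that their Dirichlet-to-Neumann matrices converge to $\Lambda_0$ locally uniformly on $\C\setminus Z_0$. Then, for the same $\kappa$, all but finitely many of them give conducting operators.
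\end{proposition}

\begin{proof}
Let $M$ be the exponent for the common constant. Choose a clean $M$-window $U$ for the limit cell, at some level $n$. On $U$, the matrix $\Lambda_n$ is obtained from $\Lambda_0$ by $n$ applications of \eqref{e:R}, with $J$ invertible each time. Hence the level $n$ matrices of the approximating cells are eventually analytic on $U$ and converge uniformly there to $\Lambda_n$. The strict inequalities \eqref{e:win} persist, and Theorem~\ref{t:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hanoi}]
Let $\Lambda_0$ be the matrix of the triangle, which has a conducting edge by Section~\ref{s:graphs}. Put $z=k^2$ and $\omega=k\cot(k\ell_0)$. By \eqref{e:edge}, the matrix of the triangle with three attached edges is
\[
\omega-(\omega^2+k^2)(\omega+\Lambda_0)^{-1}=(\omega\Lambda_0-k^2)(\omega+\Lambda_0)^{-1}.
\]
As $\ell_0\to0$ we have $\omega\to\infty$, so this converges to $\Lambda_0$ locally uniformly off $Z_0$.

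The bounds \eqref{e:C0} are uniform for $\ell_0\le1$. The first is the Sobolev inequality. For the second, take $\chi_i$ constant on the attached edges. The third follows by decoupling the six edges with Neumann conditions. Proposition~\ref{p:stable} completes the proof.
\end{proof}

In the same way, Theorem~\ref{t:graph} extends to all triples of conductances in a neighborhood of $\{(w,1,1):w\ne1\}$, including triples with no mirror symmetry. We do not know whether every triple of conductances, not all equal, produces absolutely continuous spectrum for some choice of the horizontal direction.

\end{document}
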